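\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hp}[1]{H^{#1}_{\mathrm{per}}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\yb}{\overline{y}}
\newcommand{\mb}{\overline{\mu}}

\title[Periodic hydroelastic waves: a short proof]{Periodic traveling interfacial hydroelastic waves: A short proof of bifurcation from a two-dimensional kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akers, Ambrose, and Sulon showed that sheets of periodic interfacial hydroelastic traveling waves bifurcate from the flat state when two wave numbers share a linear speed. Their proof treats the resonant and non-resonant cases by separate arguments. We give a short, self-contained proof of the full theorem. If $t_1$ and $t_2$ are the amplitudes of the two modes, we regard $t_1^2/t_2$ as a third independent variable. One application of the implicit function theorem, at one point, then solves the bifurcation equations in both cases. No adjoint eigenfunction or determinant has to be computed, and no local solutions have to be patched together. The sheets obtained are real-analytic.
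\end{abstract}

\maketitle

\section{Introduction}

This paper returns to the work \cite{AAS2} of Akers, Ambrose, and Sulon on periodic waves traveling along an elastic sheet, of zero or positive mass, between two deep ideal fluids. Their earlier paper \cite{AAS1} finds global branches of such waves when a single wave number travels at the bifurcation speed. The main theorem of \cite{AAS2} concerns the case in which two wave numbers $k<l$ share that speed. It says that if the speed and the surface tension may both vary, then there is a two-parameter sheet of waves whose leading part is a combination $t_1v_k+t_2v_l$ of the two linear waves. In the non-resonant case $l/k\notin\mathbb{N}$, the amplitudes $(t_1,t_2)$ fill a disk. In the resonant case $l/k\in\mathbb{N}$, they fill sectors which avoid the axis $t_2=0$. Our purpose is to give a simpler proof of this theorem, including its uniqueness assertions.

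The elastic model is due to Plotnikov and Toland \cite{PT}, and the formulation in terms of tangent angle and vortex sheet strength comes from \cite{AAW}, \cite{ASW}. Two-dimensional kernels are familiar from the theory of capillary-gravity waves, where they give rise to Wilton ripples; see Reeder and Shinbrot \cite{RS} and Jones and Toland \cite{JT}.

The proof in \cite{AAS2} takes the mapping properties and the spectrum of the problem from \cite{AAS1}, and makes a Lyapunov--Schmidt reduction. In the non-resonant case it follows Baldi and Toland \cite{BT}: each reduced equation is divided by its own amplitude, and the Jacobian determinant is evaluated by means of explicit adjoint eigenfunctions. In the resonant case it follows Ehrnstr\"om, Escher, and Wahl\'en \cite{EEW}. A second system is set up in polar coordinates $(r,\beta)$, with a Jacobian determinant proportional to $\sin\beta$. This system is solved near each admissible angle, and the local solutions are assembled by compactness. The same two-case scheme is used for other equations in \cite{AV}, \cite{EJMR}.

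We dispense with the second system. In both cases the reduced equations have the form
\[
t_1\Psi_k=0,\qquad t_2\Psi_l+t_1^2\Psi_0=0,
\]
with $\Psi_0\equiv0$ if there is no resonance. We solve instead
\[
\Psi_k=0,\qquad \Psi_l+s\Psi_0=0,
\]
where $s$ is a new independent variable. At $s=0$ the resonant term does not enter the Jacobian. The non-resonant sheet is obtained by putting $s=0$, and the resonant sheet by putting $s=t_1^2/t_2$. The preliminary work is also short. On each Fourier mode the linearization is the identity minus an operator of rank at most one, so that its kernel, its range, and the transversality condition all follow from one scalar formula. A single identity for the Birkhoff--Rott kernel replaces the commutator and remainder estimates quoted in \cite{AAS2}.

The reduction, and the use of periodic subspaces to divide by the amplitudes, are taken from \cite{BT}, \cite{EEW}, \cite{AAS2}. Finer factorizations of reduced equations by symmetry appear in \cite{JT}, \cite{MS}. The closest precedent we know for the variable $s$ is the work of Kozlov and Lokharu \cite{KL}, who construct multimodal waves with vorticity for amplitudes satisfying $|t|^2<\varepsilon|t_j|$ for all $j$, using the roots of the dispersion equation as parameters. Expressing transversality through derivatives of eigenvalues is classical \cite{CR}. The analytic dependence of Cauchy integrals on the curve goes back to Coifman and Meyer (see \cite{LP}); we prove the elementary case that we need.

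Section 2 states the equations and proves their mapping properties. Section 3 treats the linearization, and then states and proves the main theorem. From \cite{AAS1}, \cite{AAS2} we use only the definition of the problem.

\section{Governing equations}

\subsection{Traveling wave equations}

Fix the period $M>0$, the bending parameter $S>0$, the Atwood number $A\in[-1,1]$, the mass parameter $\widetilde A\geq0$, and the mean sheet strength $\gb\in\mathbb{R}$. The speed $c$ and the surface tension parameter $\tau_1>0$ make up the bifurcation parameter $\mu=(c,\tau_1)$. The unknowns are the tangent angle $\theta$ and the sheet strength $\gamma=\gb+\gamma_1$, which are $2\pi$-periodic real functions of $\alpha$. We write $w=(\theta,\gamma_1)$ and work in the Sobolev space
\[
X:=\{(\theta,\gamma_1)\in \Hp2\times \Hp1:\ \theta\text{ is odd, }\gamma_1\text{ is even with mean zero}\}.
\]

Let $\overline{\cos\theta}$ be the mean of $\cos\theta$. The interface is the curve
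\[
Z[\theta](\alpha):=\sigma[\theta]\int_0^\alpha e^{i\theta(\alpha')}\,d\alpha',
\qquad \sigma[\theta]:=\frac{M}{2\pi\,\overline{\cos\theta}}.
\]
The Birkhoff--Rott integral and the Hilbert transform are
\begin{align*}
B[Z]\gamma(\alpha)&:=\frac1{2iM}\PV\int_{-\pi}^{\pi}\gamma(\alpha-x)\cot\Big(\frac\pi M\big(Z(\alpha)-Z(\alpha-x)\big)\Big)\,dx,\\
H\gamma(\alpha)&:=\frac1{2\pi}\PV\int_{-\pi}^{\pi}\gamma(\alpha-x)\cot\frac x2\,dx .
\end{align*}
Thus $H\cos j\alpha=\sin j\alpha$ and $H\sin j\alpha=-\cos j\alpha$ for $j\geq1$. The operator $\partial_\alpha^{-4}$ multiplies the $j$th Fourier mode by $j^{-4}$ and annihilates constants. With $Z=Z[\theta]$ and $\sigma=\sigma[\theta]$, put
\begin{align*}
K[\theta]\gamma&:=2iZ_\alpha B[Z]\gamma-H\gamma,\\
V&:=c\cos\theta-\frac{1}{2\sigma}\im K[\theta]\gamma,\\
\widetilde\Omega&:=(V\gamma)_\alpha-A\Big(\frac{(\gamma^2)_\alpha}{4\sigma}+2\sigma^2\sin\theta+\sigma(V^2)_\alpha\Big),\\
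\Xi&:=\frac32\theta_\alpha^2\theta_{\alpha\alpha}-\tau_1\sigma^2\theta_{\alpha\alpha}+\frac{2\widetilde A\sigma^3}{S}(\cos\theta)_\alpha,\\
\Theta&:=\partial_\alpha^{-4}\Big(\frac{\sigma^2}{S}\widetilde\Omega-\Xi\Big),\\
\Gamma&:=H\big(\re K[\Theta]\gamma+2c\,\sigma[\Theta]\sin\Theta\big).
\end{align*}
The traveling wave problem is
\begin{equation}\label{eq:F}
F(w;\mu):=(\theta-\Theta,\ \gamma_1-\Gamma)=0 .
\end{equation}

Near $w=0$ this is exactly the mapping $F$ of \cite[Section 2.4]{AAS2}. Indeed, $\sin\theta$ has mean zero, so the renormalized curve used there is $Z$, with unit tangent $T=Z_\alpha/\sigma$ and normal $N=iT$. The remainder operator used there is $\mathcal K'=K/(2iZ_\alpha)$. Hence $2\sigma\re(T\,B[Z]\gamma)=\im K\gamma$ and $2\sigma\re(N\,\mathcal K'\gamma)=\re K\gamma$.

For $b,h>0$, the domain $U_{b,h}$ of \cite{AAS2} consists of those $(w;\mu)$ for which $\overline{\cos\theta}>h$, $Z[\Theta]\in H^5_{\mathrm{loc}}$, and both $Z[\theta]$ and $Z[\Theta]$ satisfy the chord-arc condition
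\[
\inf_{0\leq\alpha'<\alpha\leq2\pi}\frac{|Z(\alpha)-Z(\alpha')|}{\alpha-\alpha'}>b .
\]
This set is empty unless $h<1$ and $b<M/(2\pi)$. We fix any such $b$ and $h$.

\subsection{Mapping properties}

Throughout, ``analytic'' means real-analytic. We use the analytic implicit function theorem in the following form \cite[Chapter 4]{BuT}. Let $G$ be an analytic map between Banach spaces, defined near $(a_0,y_0)$, such that $G(a_0,y_0)=0$ and $D_yG(a_0,y_0)$ is an isomorphism. Then for every sufficiently small ball about $y_0$ there is a neighborhood of $a_0$ on which $G(a,y)=0$ has exactly one solution $y(a)$ in that ball, and $y(a)$ is analytic.

\begin{lemma}\label{lem:K}
For odd $\theta$ near $0$ in $\Hp2$, the operator $K[\theta]$ is bounded on $\Hp1$ and depends analytically on $\theta$. Moreover,
\begin{equation}\label{eq:Klin}
K[0]=0,\qquad K[\theta]1=-iH\theta+O(\|\theta\|^2).
\end{equation}
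If $\gamma$ is real and even, then $\re K[\theta]\gamma$ is odd and $\im K[\theta]\gamma$ is even. If $\theta$ and $\gamma$ are $2\pi/n$-periodic, then so is $K[\theta]\gamma$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{i\theta}/\,\overline{\cos\theta}$ and $a(\alpha,x)=\int_0^1\zeta(\alpha-\xi x)\,d\xi$, so that $\frac\pi M(Z(\alpha)-Z(\alpha-x))=xa/2$. Then
\[
K[\theta]\gamma(\alpha)=\frac1{2\pi}\int_{-\pi}^{\pi}\kappa(\alpha,x)\gamma(\alpha-x)\,dx,
\qquad \kappa=\zeta\cot\frac{xa}{2}-\cot\frac x2 .
\]
The function $\phi(z)=\cot z-1/z$ is holomorphic for $|z|<\pi$. Since $\zeta-a=x\int_0^1(1-\xi)\zeta_\alpha(\alpha-\xi x)\,d\xi$, the poles in $\kappa$ cancel:
\begin{equation}\label{eq:kernel}
\kappa=\frac2a\int_0^1(1-\xi)\zeta_\alpha(\alpha-\xi x)\,d\xi+\zeta\,\phi\Big(\frac{xa}2\Big)-\phi\Big(\frac x2\Big).
\end{equation}
Let $\mathcal A$ be the Banach algebra of continuous functions of $x\in[-\pi,\pi]$ with values in $\Hp1$. The function $\zeta\in\Hp2$ is analytic in $\theta$, and equals $1$ at $\theta=0$. Both $a$ and the integral in \eqref{eq:kernel} are bounded linear functions of $\zeta$ with values in $\mathcal A$. For $a$ near $1$, both $1/a$ and $\phi(xa/2)$ are power series in $a-1$ which converge in $\mathcal A$. Hence $\kappa\in\mathcal A$ is analytic in $\theta$. As $\|K[\theta]\gamma\|_{\Hp1}\leq C\|\kappa\|_{\mathcal A}\|\gamma\|_{\Hp1}$, the first assertion follows.

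At $\theta=0$ we have $\kappa=0$, and the derivative of $\kappa$ in the direction $\theta$ is
\[
i\theta(\alpha)\cot\frac x2+i\Big(\partial_x\cot\frac x2\Big)\int_{\alpha-x}^{\alpha}\theta(\alpha')\,d\alpha' .
\]
Take the principal value of the mean over $x$. The first term is odd and contributes nothing. The second gives $-iH\theta$ on integration by parts. There are no boundary terms, because $\cot(x/2)\int_{\alpha-x}^\alpha\theta$ is continuous at $x=0$ and vanishes at $x=\pm\pi$. This proves \eqref{eq:Klin}.

Finally, the reflection $(\alpha,x)\mapsto(-\alpha,-x)$ conjugates $\zeta$ and $a$, so it takes $\kappa$ to minus its conjugate. Also, $\kappa$ inherits every period of $\theta$ in the variable $\alpha$. These two facts give the remaining assertions.
\end{proof}

Let $X_n$ denote the subspace of $2\pi/n$-periodic elements of $X$.

\begin{proposition}\label{prop:map}
Each point $(0;\mu)$ has a neighborhood, contained in $U_{b,h}$, on which $F$ is an analytic map into $X$. We have $F(0;\mu)=0$, and $F(w;\mu)\in X_n$ whenever $w\in X_n$.
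\end{proposition}

\begin{proof}
By Lemma \ref{lem:K} and the algebra property of $\Hp1$, the functions $V\in\Hp1$, $\widetilde\Omega,\Xi\in L^2$, and $\Theta\in\Hp4$ are analytic in $(w;\mu)$. The first is even. The other three are odd and vanish at $w=0$. So Lemma \ref{lem:K} applies to $K[\Theta]$ as well, and $\Gamma\in\Hp1$ is analytic in $(w;\mu)$, even, of mean zero, and zero at $w=0$. Every operation involved preserves $2\pi/n$-periodicity. For small $w$, the derivatives of $Z[\theta]$ and $Z[\Theta]$ are uniformly close to $M/(2\pi)$ and $\overline{\cos\theta}$ is close to $1$, so $(w;\mu)\in U_{b,h}$.
\end{proof}

\section{Bifurcation theorem}

\subsection{Linearization and its kernel}\label{sec:lin}

Let $L(\mu):=D_wF(0;\mu)$, and abbreviate $\sigma_0=M/(2\pi)$ and $q=2c\sigma_0$. Up to terms of second order in $w$, we have $\sigma=\sigma_0$ and, by \eqref{eq:Klin},
\[
K[\theta]\gamma=-i\gb H\theta,\qquad V=c+\frac{\gb}{2\sigma_0}H\theta .
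\]
The linear parts of $\Theta$ and $\Gamma$ are therefore
\begin{align}
\Theta'w&=\partial_\alpha^{-4}\Big\{\tau_1\sigma_0^2\theta_{\alpha\alpha}
+\frac{\sigma_0}{2S}\Big((q-A\gb)\partial_\alpha\gamma_1+\gb(\gb-Aq)H\theta_\alpha-4A\sigma_0^3\theta\Big)\Big\},\label{eq:Thetalin}\\
\Gamma'w&=qH\Theta'w.\notag
\end{align}

For $j\geq1$, let $E_j$ be the plane spanned by $(\sin j\alpha,0)$ and $(0,\cos j\alpha)$. Let $d_j^\mu(w)$ be the coefficient of $\sin j\alpha$ in $\Theta'w$; it depends only on the component of $w$ in $E_j$. Then $L(\mu)$ acts \emph{modewise}, meaning that it commutes with the projection onto each $E_j$, and
\begin{equation}\label{eq:rankone}
L(\mu)w=w-d_j^\mu(w)\,u_j(c)\quad\text{for }w\in E_j,\qquad u_j(c):=(\sin j\alpha,\,-q\cos j\alpha).
\end{equation}
The eigenvalues of this block are $1$ and $\lambda_j:=1-d_j^\mu(u_j)$, and
\begin{equation}\label{eq:eig}
L(\mu)u_j(c)=\lambda_j(\mu)u_j(c).
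\end{equation}
Substituting $u_j$ in \eqref{eq:Thetalin} gives
\[
\lambda_j=1+\frac{\tau_1\sigma_0^2}{j^2}-\frac{\sigma_0(q^2-2A\gb q+\gb^2)}{2Sj^3}+\frac{2A\sigma_0^4}{Sj^4}.
\]
In terms of the polynomials of \cite{AAS2},
\begin{align*}
R(j;\tau_1)&:=AM^4+2(A^2-1)\gb^2M\pi^3j+2M^2\pi^2S\tau_1j^2+8\pi^4Sj^4,\\
p(j,k;\tau_1)&:=-AM^4+2jk\pi^2S\big(4(j^2+jk+k^2)\pi^2+M^2\tau_1\big),
\end{align*}
this formula yields
\begin{align}
8\pi^4S\,k^3\lambda_k&=\frac{R(k;\tau_1)}{k}-2\pi M(cM-A\gb\pi)^2,\label{eq:disp1}\\
8\pi^4S\,(j^3\lambda_j-k^3\lambda_k)&=\frac{j-k}{jk}\,p(j,k;\tau_1).\label{eq:disp2}
\end{align}

From now on, $k<l$ are positive integers and $\tau_1^*>0$ is such that
\begin{equation}\label{eq:hyp}
\text{(i)}\quad p(l,k;\tau_1^*)=0,\qquad\qquad\text{(ii)}\quad R(k;\tau_1^*)>0 .
\end{equation}
With either choice of sign, put
\[
c^*:=\frac{A\gb\pi}{M}\pm\sqrt{\frac{R(k;\tau_1^*)}{2kM^3\pi}},\qquad \mu^*:=(c^*,\tau_1^*).
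\]
For $j\in\{k,l\}$, let $v_j$ be any nonzero multiple of $u_j(c^*)$. (The choice in \cite{AAS2}, which presupposes $c^*\neq0$, is $v_j=(-\frac{\pi}{c^*M}\sin j\alpha,\cos j\alpha)$.) Write $d_j:=d_j^{\mu^*}$, let $L^\dagger$ be the adjoint of $L$ with respect to the inner product of $L^2\times L^2$, and define the following subspaces of $X$:
\begin{align*}
\cV&:=\Ker L(\mu^*), & \cR&:=\Range L(\mu^*),\\
\cV^\dagger&:=\Ker L^\dagger(\mu^*), & \cR^\dagger&:=\Range L^\dagger(\mu^*).
\end{align*}

\begin{proposition}\label{prop:lin}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(a)] We have $\cV=\operatorname{span}\{v_k,v_l\}$ and $\cR=\Ker d_k\cap\Ker d_l$. Furthermore, $X=\cV\oplus\cR^\dagger=\cV^\dagger\oplus\cR$, the associated projections are bounded and act modewise, and $L(\mu^*):\cR^\dagger\to\cR$ is an isomorphism.
\item[(b)] The Jacobian matrix $J$ of $\mu\mapsto\big(d_kL(\mu)v_k,\ d_lL(\mu)v_l\big)$ at $\mu^*$ is invertible.
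\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:disp1}, $\lambda_k(\mu^*)=0$. Since $p(j,k;\tau_1^*)$ is strictly increasing in $j>0$, \eqref{eq:disp2} and (i) show that $\lambda_j(\mu^*)=0$ exactly when $j\in\{k,l\}$. For these two indices $d_j(u_j)=1$, so the block \eqref{eq:rankone} has kernel $\mathbb{R}v_j$ and range $E_j\cap\Ker d_j$.

The adjoint acts by the transposed blocks. By \eqref{eq:Thetalin}, the matrix of the $j$th block is $I+O(j^{-2})$, so the block and its transpose are $I+O(j^{-1})$ in the norm of $X$. Hence $L(\mu^*)$ and $L^\dagger(\mu^*)$ are isomorphisms of the closed span of the $E_j$ with $j\neq k,l$. On $E_k$ and $E_l$, the kernel of a matrix is the orthogonal complement of the range of its transpose. This proves (a).

(b) Differentiate \eqref{eq:eig} at $\mu^*$ and apply $d_j$. Since $d_jL(\mu^*)=0$, $\lambda_j(\mu^*)=0$, and $d_j(u_j)=1$, we get $d_j(\partial_\mu L)u_j=\partial_\mu\lambda_j$. So the rows of $J$ are nonzero multiples of $\nabla\lambda_k(\mu^*)$ and $\nabla\lambda_l(\mu^*)$. By \eqref{eq:disp1} and (ii), $\partial_c\lambda_k(\mu^*)\neq0$. By \eqref{eq:disp2}, $l^3\lambda_l-k^3\lambda_k$ is a nonconstant affine function of $\tau_1$ alone. The two gradients are therefore independent.
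\end{proof}

\subsection{Main theorem}

Let $\Pi_{\cV^\dagger}$ and $\Pi_\cR$ be the projections associated with $X=\cV^\dagger\oplus\cR$. For $t=(t_1,t_2)$, write $v(t):=t_1v_k+t_2v_l$. The following is the main theorem of \cite[Section 3.2]{AAS2}, with ``analytic'' in place of ``smooth.''

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. There are neighborhoods $\cN_\cV$ of $0$ in $\cV$, $\cN_{\cR^\dagger}$ of $0$ in $\cR^\dagger$, and $\cN_\mu$ of $\mu^*$, with $(\cN_\cV+\cN_{\cR^\dagger})\times\cN_\mu\subseteq U_{b,h}$, and an analytic map $\yb:\cN_\cV\times\cN_\mu\to\cN_{\cR^\dagger}$, such that $y=\yb(v,\mu)$ is the only solution in $\cN_{\cR^\dagger}$ of
\begin{equation}\label{eq:aux}
\Pi_\cR F(v+y;\mu)=0 .
\end{equation}
Put $W(t,\mu):=v(t)+\yb(v(t),\mu)$. There is $\varepsilon>0$ for which the following hold.
\begin{description}
\item[Non-resonant case] Let $l/k\notin\mathbb{N}$. There is an analytic function $\mb(t)\in\cN_\mu$, defined for $|t|<\varepsilon$, with $\mb(0)=\mu^*$, such that $w:=W(t,\mb)$ satisfies
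\[
F(w;\mb)=0,\qquad \yb(v(t),\mb)=O(t_1^2+t_2^2).
\]
\item[Resonant case] Let $l/k\in\mathbb{N}$ and $0<\delta<\pi/2$, and write $t=(r\cos\beta,r\sin\beta)$. There is an analytic function $\mb(r,\beta)\in\cN_\mu$, defined for $0\leq r<\varepsilon\sin\delta$ and $\delta<|\beta|<\pi-\delta$, with $\mb(0,\beta)=\mu^*$, such that $w:=W(t,\mb)$ satisfies
\[
F(w;\mb)=0,\qquad \yb(v(t),\mb)=O(r^2).
\]
\item[Uniqueness] In either case, let $t$ be as above with $t_1t_2\neq0$, and let $\mu\in\cN_\mu$. If $\Pi_{\cV^\dagger}F(w;\mu)=0$, or if $\Pi_{\cV^\dagger}F(W(t,\mu);\mu)=0$, then $\mu=\mb$.
\end{description}
\end{theorem}

In the first uniqueness assertion the profile is held fixed as $\mu$ varies, and in the second it varies with $\mu$. Both forms occur in \cite{AAS2}, in the main theorem and in the analysis of the reduced equations respectively. To prove them together, we give the parameter in $W$ its own name, $\nu$. We shrink neighborhoods whenever necessary.

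\subsubsection{Lyapunov--Schmidt reduction}

By Propositions \ref{prop:map} and \ref{prop:lin}(a), the implicit function theorem applies to \eqref{eq:aux} at $(v,y;\mu)=(0,0;\mu^*)$. This gives the neighborhoods and the map $\yb$, together with its uniqueness. In particular, $\yb(0,\nu)=0$. Differentiating \eqref{eq:aux} gives
\begin{equation}\label{eq:Dy}
D_v\yb(0,\nu)=-\big(\Pi_\cR L(\nu)|_{\cR^\dagger}\big)^{-1}\Pi_\cR L(\nu)|_{\cV}.
\end{equation}
This operator acts modewise and vanishes at $\nu=\mu^*$. Consequently
\begin{equation}\label{eq:ybound}
\yb(v,\nu)=O\big(\|v\|(\|v\|+|\nu-\mu^*|)\big),
\end{equation}
and
\begin{equation}\label{eq:W}
W(t,\nu)=t_1z_k(\nu)+t_2z_l(\nu)+O(|t|^2),\qquad z_j(\nu)\in E_j,\quad z_j(\mu^*)=v_j .
\end{equation}

Define the analytic functions
\[
\Phi_j(t,\nu,\mu):=d_jF(W(t,\nu);\mu),\qquad j\in\{k,l\}.
\]
Since $\cR=\Ker d_k\cap\Ker d_l$, we have
\begin{equation}\label{eq:equiv}
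\Pi_{\cV^\dagger}F(W(t,\nu);\mu)=0\quad\Longleftrightarrow\quad\Phi_k=\Phi_l=0 .
\end{equation}

\begin{lemma}\label{lem:factor}
There are analytic functions $\Psi_k,\Psi_l,\Psi_0$ of $(t,\nu,\mu)$ near $(0,\mu^*,\mu^*)$ such that
\[
\Phi_k=t_1\Psi_k,\qquad \Phi_l=t_2\Psi_l+t_1^2\Psi_0,
\]
with $\Psi_0\equiv0$ if $l/k\notin\mathbb{N}$. Moreover,
\begin{equation}\label{eq:Psi0}
\Psi_j(0,\nu,\mu)=d_jL(\mu)z_j(\nu),\qquad j\in\{k,l\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $L(\mu)$ acts modewise, \eqref{eq:W} gives
\begin{equation}\label{eq:Philin}
\Phi_k=t_1\,d_kL(\mu)z_k(\nu)+O(|t|^2),\qquad \Phi_l=t_2\,d_lL(\mu)z_l(\nu)+O(|t|^2).
\end{equation}
So in the power series of $\Phi_l$, each term without a factor $t_2$ has a factor $t_1^2$. Call the sum of these terms $t_1^2\Psi_0$, and the sum of the others $t_2\Psi_l$.

The map $F$ preserves $X_n$, and the operators in Proposition \ref{prop:lin}(a) act modewise. Hence the implicit function theorem also solves \eqref{eq:aux} within $X_n$ when $v\in X_n$. By uniqueness, $W$ lies in $X_l$ when $t_1=0$, and in $X_k$ when $t_2=0$. The same is then true of $F(W;\mu)$. Now $d_k$ vanishes on $X_l$, because $k<l$. So $\Phi_k$ vanishes when $t_1=0$, and is divisible by $t_1$. If $l/k\notin\mathbb{N}$, then $d_l$ vanishes on $X_k$. In that case $\Phi_l$ vanishes when $t_2=0$, which means that $\Psi_0\equiv0$. Finally, \eqref{eq:Psi0} follows from \eqref{eq:Philin}.
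\end{proof}

\subsubsection{Solving the reduced equations}

Introduce a real variable $s$, and put
\[
G(t,s,\nu,\mu)=(G_1,G_2):=(\Psi_k,\ \Psi_l+s\Psi_0).
\]
Lemma \ref{lem:factor} then reads
\begin{equation}\label{eq:key}
\Phi_k=t_1G_1,\qquad \Phi_l=t_2G_2+(t_1^2-st_2)\Psi_0 .
\end{equation}

\begin{lemma}\label{lem:G}
If $\cN_\mu$ is a sufficiently small ball about $\mu^*$, there are $\varepsilon>0$ and an analytic function $m(t,s)\in\cN_\mu$, defined for $|t|,|s|<\varepsilon$, with $m(0,0)=\mu^*$, such that for $\mu\in\cN_\mu$,
\[
G(t,s,\mu,\mu)=0\quad\Longleftrightarrow\quad\mu=m(t,s)\quad\Longleftrightarrow\quad G(t,s,m(t,s),\mu)=0 .
\]
\end{lemma}

\begin{proof}
Since $d_jL(\mu^*)=0$, formula \eqref{eq:Psi0} gives $G(0,0,\nu,\mu^*)=0$ for all $\nu$. Using also $z_j(\mu^*)=v_j$, we find that at $(0,0,\mu^*,\mu^*)$,
\[
G=0,\qquad D_\nu G=0,\qquad D_\mu G=J .
\]
By Proposition \ref{prop:lin}(b), the implicit function theorem applies to $G(t,s,\mu,\mu)=0$. This gives $m$ and the first equivalence. For small $\cN_\mu$ and $\varepsilon$ we have $\|J^{-1}D_\mu G-I\|\leq\frac12$ throughout, so $G(t,s,\nu,\cdot)$ is injective on the ball $\cN_\mu$. Taking $\nu=m(t,s)$ gives the second equivalence.
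\end{proof}

\subsubsection{Proof of main theorem}

Define $\mb:=m(t,s)$, where
\[
s:=0\quad\text{if }l/k\notin\mathbb{N},\qquad\qquad s:=\frac{r\cos^2\beta}{\sin\beta}\quad\text{if }l/k\in\mathbb{N}.
\]
In the second case $|s|\leq r/\sin\delta<\varepsilon$. So in both cases $\mb$ is defined and analytic on the stated set, and it equals $\mu^*$ at $t=0$. Also $\mb-\mu^*=O(|t|)$, and \eqref{eq:ybound} gives $\yb(v(t),\mb)=O(|t|^2)$.

The last term of \eqref{eq:key} vanishes, in the first case because $\Psi_0\equiv0$, and in the second because $st_2=t_1^2$. Thus
\[
(\Phi_k,\Phi_l)=(t_1G_1,\ t_2G_2)\qquad\text{for all }\nu,\mu\in\cN_\mu .
\]
At $\nu=\mu=\mb$ we have $G=0$, so \eqref{eq:equiv} and \eqref{eq:aux} give $F(w;\mb)=0$. If $t_1t_2\neq0$, then the equation $\Pi_{\cV^\dagger}F(W(t,\nu);\mu)=0$ is equivalent to $G(t,s,\nu,\mu)=0$. Taking $\nu=\mb$ or $\nu=\mu$, we conclude from Lemma \ref{lem:G} that $\mu=\mb$. \qed

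\subsubsection{Additional remarks}

In the resonant case, \eqref{eq:key} shows that $\mu=m(t,t_1^2/t_2)$ gives a solution of \eqref{eq:F} whenever $|t|<\varepsilon$ and $t_1^2<\varepsilon|t_2|$. The sectors of Theorem \ref{thm:main}, for all $\delta$, are pieces of this one sheet.

In \cite{AAS2}, the derivative $D_v\yb(0,\mu)$ is stated to vanish for all $\mu$ near $\mu^*$. Taking $c=c^*$ and $\tau_1\neq\tau_1^*$ in \eqref{eq:eig} and \eqref{eq:Dy} shows that this can hold only if $\cV=\cV^\dagger$. This is why we keep the vectors $z_j(\nu)$ in \eqref{eq:W}. The theorem itself is unaffected.

\section{Conclusion}

We have proved the existence and uniqueness theorem of \cite{AAS2} directly from the traveling wave equations. After the Lyapunov--Schmidt reduction, a single analytic function $m(t,s)$ supplies the speed and surface tension on both the non-resonant and the resonant sheet, and the two cases differ only in the value given to $s$. As in \cite{AAS2}, the surface tension varies along the sheets. Wilton ripples at a fixed value of $\tau_1$ are a separate question, which we have not considered.

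\end{document}
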